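\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\bS}{\mathbb S}
\newcommand{\La}{\Lambda}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\op}{\otimes_\pi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spinp}{spin$^{+}$}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
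\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lk}{Lk}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[$4$-manifolds and right-angled Artin groups]
{Topological $4$-manifolds with right-angled Artin fundamental groups of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be any right-angled Artin group. We show that the quadratic $2$-type and the image of the fundamental class in $H_4(\pi)$ determine the homotopy type of a closed, oriented $4$-manifold with fundamental group $\pi$, up to one homotopy-theoretic Gluck twist. The twists form a finite group, which we compute from the defining graph. We deduce $s$-cobordism classifications after a number of stabilizations depending only on $\pi$. These extend a theorem of Hambleton and Hildum for \spinp\ manifolds and graphs without $4$-cliques.
\end{abstract}
\maketitle

\section{Introduction}

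By Freedman's theorem, a closed, simply connected, topological $4$-manifold is determined by its intersection form and its Kirby--Siebenmann invariant \cite{FQ}. For a manifold $M$ with fundamental group $\pi$, the natural replacement for the intersection form is the \emph{quadratic $2$-type} \cite{HK}
$$Q(M)=[\pi,\pi_2(M),k_M,\lambda_M],$$
where $k_M$ is the first $k$-invariant and $\lambda_M$ is the intersection form over $\La=\bZ[\pi]$.

Hambleton and Hildum \cite[Theorem A]{HH} considered right-angled Artin groups whose graphs have no $4$-cliques. They showed that \spinp\ manifolds with isometric quadratic $2$-types become $s$-cobordant after connected sum with $r\geq b_3(\pi)$ copies of $S^2\times S^2$. Here $b_i(\pi)$ is the number of $i$-cliques. Hambleton \cite{H} later corrected the last step of the proof, by requiring also that $r$ be at least a stable range invariant, which is at most $6$ for these groups.

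\begin{question}
What does the quadratic $2$-type determine when $\pi$ is an arbitrary right-angled Artin group, and $M$ is not assumed to be \spinp?
\end{question}

Our $4$-manifolds are closed, connected, oriented and topological, and their fundamental groups are identified with $\pi$. Unless we say otherwise, homotopy equivalences, homeomorphisms and $s$-cobordisms respect these data. We write $M(r)=M\,\#\,r(S^2\times S^2)$, and $\theta_M\in H_4(\pi)$ for the image of the fundamental class.

\begin{thma}
Let $\pi$ be any right-angled Artin group. Put $r_0=0$ if its graph has no $5$-cliques, and $r_0=\cd\pi+3$ otherwise. Suppose that $M$ and $N$ have isometric quadratic $2$-types, the same $w_2$-type and Kirby--Siebenmann invariant, and $\theta_M=\theta_N$. Then $M(r)$ and $N(r)$ are $s$-cobordant in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $r\geq r_0$, and either $\widetilde M$ is not spin or the finite group $T_0(\pi)$ below is zero.
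\item $M$ is \spinp, $\theta_M=0$, and $r\geq\max\{r_0,\min\{b_2(\pi),b_3(\pi)\}\}$.
\item $M$ and $N$ are spin and stably homeomorphic, and $r\geq r_1(\pi)$, a constant depending only on $\pi$.
\end{enumerate}
\end{thma}

If there are no $4$-cliques, then $\theta_M$ and $r_0$ vanish. So (ii) gives the $s$-cobordism of \cite{HH}, with the bound $\min\{b_2,b_3\}$ and without the extra condition of \cite{H}. Stable homeomorphism is necessary for the conclusion. Example \ref{ex} shows that it is not automatic once there are $4$-cliques, even for \spinp\ manifolds. In particular, the hypothesis $\theta_M=0$ cannot be removed from (ii).

Here are the definitions.

\begin{definition}
The module $R=H^2(\pi;\La)$ embeds in $H^2(M;\La)\cong\pi_2(M)$ as the radical of $\lambda_M$. As in \cite{HH}, an \emph{isometry} $Q(M)\to Q(N)$ is an isomorphism $\pi_2(M)\to\pi_2(N)$ which preserves the forms and the $k$-invariants, and is the identity on $R$. The manifolds have the same \emph{$w_2$-type} if neither universal cover is spin, or if both are and $w_2(M)=w_2(N)$ in $H^2(\pi;\bZ/2)$.

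We call a spin manifold $M$ \emph{\spinp} if $\lambda_M$ is pulled back from an even hermitian form on a finitely generated free module. The \spinp\ manifolds of \cite{HH} have this property, since their forms are pulled back from even forms on the stably free modules $\pi_2(M)^*$.
\end{definition}

\begin{definition}
For $z\in R$, the \emph{twist} $M_z$ is the complex obtained by adding $z\circ(\text{Hopf map})$ to the attaching map of the top cell of $M$. We put
$$T(\pi)=\bZ/2\otimes_\La R,\qquad T_0(\pi)=\ker\big(T(\pi)\to H^2(\pi;\bZ/2)\big).$$
\end{definition}

The twist $M_z$ is a Poincar\'e complex with the same quadratic $2$-type as $M$. When $z$ is an embedded sphere, it is homotopy equivalent to the Gluck twist on $z$. Theorem A rests on the following homotopy classification, which is our main result.

\begin{thmb}
Let $\pi$ be any right-angled Artin group, and let $M$ and $N$ be $4$-manifolds with fundamental group $\pi$ and $\theta_M=\theta_N$.
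\begin{enumerate}[\rm(i)]
\item For every isometry $\beta\colon Q(M)\to Q(N)$ there are $z\in R$ and a homotopy equivalence $M_z\to N$ which agrees with $\beta$ on $\pi_2(M)/R$. If $\widetilde M$ is not spin, we may take $z=0$.
\item There is a homotopy equivalence $M_z\to M_{z'}$ inducing the identity on $\pi_2$ if and only if $z=z'$ in $T(\pi)$.
\item Every isometry, for all such $M$ and $N$, is induced by a homotopy equivalence if and only if $R=0$.
\end{enumerate}
\end{thmb}

Thus at most $|T(\pi)|$ homotopy types of manifolds share a given pair $(Q,\theta)$. Example \ref{ex} attains this bound. In terms of the flag complex $\Delta$ of the graph, Proposition \ref{prop:T} gives
$$T(\pi)\cong T_0(\pi)\oplus(\bZ/2)^{e},\qquad
T_0(\pi)\cong T_\emptyset\oplus\bigoplus_{s}(\bZ/2)^{\max\{n_s-1,0\}}.$$
Here $e$ is the number of edges lying in no triangle, and $n_s$ is the number of components of the link of the vertex $s$ which are not points. The group $T_\emptyset$ is the quotient of $H^1(\Delta;\bZ)\otimes\bZ/2$ by the classes which vanish on the complement of some vertex. For instance, $T_0(\pi)=0$ if $\Delta$ is simply connected and has connected vertex links.

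\begin{remark}
Geometrically $2$-dimensional groups were treated by Hambleton, Kreck and Teichner \cite{HKT}, and many $3$-manifold groups by Hillman, Kasprowski, Powell and Ray \cite{HKPR}. Kasprowski and Land \cite{KL} studied manifolds of degree one over an aspherical $4$-manifold. We follow the method of \cite{HK,BB,HKPR}, which compares fundamental classes in the Postnikov $2$-type. The construction of $M_z$ is from \cite{HK} (see Pavlov \cite{P} for infinite groups). Self-equivalences of the $2$-type were used to absorb Whitehead products by Hillman \cite{Hi}, for groups of dimension two.
\end{remark}

\begin{remark}
Theorem A does not prescribe the map which the $s$-cobordism induces on $\pi_2$. By Theorem B(iii), this is impossible in general. We do not determine the least possible $r_0$ when there are $5$-cliques, and $r_1(\pi)$ is not explicit. We also do not prove (iii) of Theorem A for non-spin manifolds with spin universal cover.
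\end{remark}

The paper is arranged as follows. Section \ref{sec:raag} splits the tensor square of the cochain complex of $\pi$. Section \ref{sec:gamma} uses the splitting to study the part of Whitehead's functor $\Gamma$ which intersection forms do not detect, and Section \ref{sec:pi2} transfers the result to $\pi_2(M)$. In Section \ref{sec:type} we reduce the difference of the fundamental classes to a twist and a term coming from $H_6(\pi)$. Section \ref{sec:six} shows that this term is detected by a surgery obstruction, and so vanishes for manifolds. Theorem B is proved in Section \ref{sec:homotopy}, and Theorem A in Section \ref{sec:scob}.

\section{Cohomology of right-angled Artin groups}\label{sec:raag}

Modules are left $\La$-modules, with sides changed by $\bar g=g^{-1}$ when necessary. Tensor products are over $\bZ$ and carry the diagonal action. We write $U_\pi$ for the coinvariants, $U\op V=(U\otimes V)_\pi$, and $\tau$ for the interchange of factors.

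The Salvetti complex $Y$ is a finite $K(\pi,1)$ with one cell for each clique $\sigma$, including the empty one (see \cite{Ch}). The closure of this cell is a torus $Y_\sigma$, whose fundamental group $\pi_\sigma$ is a retract of $\pi$. The classes $[Y_\sigma]$ form a basis of $H_*(\pi)$.

Let $E$ be the exterior algebra over $\bZ$ on symbols $e_s$, one for each vertex, modulo $e_se_t=0$ for non-adjacent $s,t$. It has a basis of monomials $e_\alpha$ indexed by the cliques, and a differential $d$ given by left multiplication by $\sum e_s$. Let $E_\rho$ be the subcomplex spanned by the $e_\alpha$ with $\alpha\supseteq\rho$. For a clique $\rho$ we have
$$H^q(E_\rho)=\widetilde H^{q-|\rho|-1}(\lk\rho).$$
The cohomology of a complex is torsion-free in degrees $\leq1$. Hence $H^2(E_\rho)$ is free abelian, and
\begin{equation}\label{eq:summand}
dE^2_\rho\text{ is a direct summand of }E^3\text{ if }\rho\neq\emptyset.
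\end{equation}

Put $x_s=s-1$ and $x_\alpha=\prod_{s\in\alpha}x_s$. In a suitable basis, $C^*(Y;\La)$ is the complex
$$D=\La\otimes E,\qquad d(le_\alpha)=\sum\nolimits_s lx_s\,e_se_\alpha .$$
There are chain maps $z_\rho\colon E_\rho\to D$ given by $z_\rho(e_\alpha)=x_{\alpha\setminus\rho}e_\alpha$.

Let $C=D\op D$, with the commuting differentials $d\otimes1$ and $1\otimes d$. For disjoint sets of vertices $\rho$ and $\kappa$, let $E_{\rho,\kappa}\subseteq E\otimes E$ be the double complex spanned by the $e_\alpha\otimes e_\beta$ with $\rho\subseteq\alpha\cap\beta$ and $\kappa\subseteq\alpha\cup\beta$.

\begin{lemma}\label{lem:split}
As a double complex of abelian groups, $C=\bigoplus_{g\in\pi}C_g$ with $\tau C_g=C_{g^{-1}}$. There is an isomorphism $C_1\cong\bigoplus E_{\rho,\kappa}$ under which
\begin{equation}\label{eq:tau}
(\tau x)_{\rho,\kappa'}=\sum_{\kappa\supseteq\kappa'}(-1)^{|\kappa|}\,\tau(x_{\rho,\kappa}).
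\end{equation}
The element $z_\rho(c)\otimes z_\rho(c')$ corresponds to $c\otimes c'\in E_{\rho,\emptyset}$.
\end{lemma}

\begin{proof}
Identify the $(\alpha,\beta)$ part of $C$ with $\La$ by $ge_\alpha\otimes he_\beta\mapsto g^{-1}h$. Up to the signs coming from $E$, the differentials multiply on the left by $\bar x_s$ and on the right by $x_t$, and $\tau$ is the involution. Call $s$ \emph{initial} (or \emph{terminal}) in $g$ if some shortest word for $g$ begins (or ends) with $s^{\pm1}$. Let the $(\alpha,\beta)$ part of $C_g$ be spanned by the elements $\bar x_{\alpha'}\,g\,x_{\beta'}$, where $\alpha'\subseteq\alpha$ contains every vertex of $\alpha$ initial in $g$, and $\beta'\subseteq\beta$ contains every vertex of $\beta$ terminal in $g$. Then $C_g$ is a subcomplex and $\tau C_g=C_{g^{-1}}$.

Let $g_0$ be a shortest element of $\pi_\alpha g_0\pi_\beta$, and let $\nu$ be the set of vertices of $\alpha\cap\beta$ which commute with $g_0$. By the normal form theorem for $\pi$, each $g$ in this double coset is uniquely $ag_0cb$, with $a\in\pi_{\alpha\setminus\nu}$, $c\in\pi_\nu$ and $b\in\pi_{\beta\setminus\nu}$. A vertex of $\alpha$ is initial in $g$ exactly when it occurs in $a$ or $c$, and similarly for $\beta$. So the span of the double coset is a tensor product of Laurent polynomial rings, and the $C_g$ are the tensor products of the summands in
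$$\bZ[s^{\pm1}]=\la1,x_s\ra\oplus\bigoplus_{n\neq0}\la s^nx_s\ra,\qquad
\bZ[s^{\pm1}]=\la1,x_s,\bar x_sx_s\ra\oplus\bigoplus_{n\neq0}\la s^n\bar x_sx_s\ra .$$
The first splitting is used for the letters of $b$, its conjugate for those of $a$, and the second for those of $c$. This proves that $C=\bigoplus C_g$.

Now send $e_\alpha\otimes e_\beta\in E_{\rho,\kappa}$ to the product over $s\in\alpha\cup\beta$ of the following factors, with the vertices of $\alpha$ written first:
$$\begin{array}{l|ccc}
 & s\in\alpha\setminus\beta & s\in\beta\setminus\alpha & s\in\alpha\cap\beta\\ \hline
s\notin\rho\cup\kappa & \bar x_s & x_s & \bar x_sx_s\\
s\in\kappa & 1 & -s & x_s\\
s\in\rho & & & 1
\end{array}$$
Each column is a basis for the corresponding factor of $C_1$. In the first two rows, the third entry is $x_s$ times the first and $\bar x_s$ times the second. We therefore have an isomorphism of double complexes. The involution interchanges the first two columns, preserves the first and third rows, and takes the second row to minus the sum of the first two. This gives \eqref{eq:tau}.
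\end{proof}

The part $\alpha=\emptyset$ of this splitting recovers the calculation of $R^q:=H^q(\pi;\La)$ by Jensen--Meier \cite{JM} and Davis--Okun \cite{DO}. Indeed, it says that
\begin{equation}\label{eq:one}
D=\bigoplus g\,z_\rho(E_\rho),
\end{equation}
summed over the cliques $\rho$ and the shortest representatives $g$ of the cosets $g\pi_\rho$. We have $x_sz_\rho(c)=z_{\rho\setminus s}(c)$ for $s\in\rho$. So filtering by $|\rho|$ gives a filtration of the module $R^q$ with quotients $\bZ[\pi/\pi_\rho]\otimes H^q(E_\rho)$. If $\sigma$ is a maximal clique with $q$ vertices, the projection to the quotient $\bZ[\pi/\pi_\sigma]=H^q(\pi_\sigma;\La)$ is the restriction map.

\begin{corollary}\label{cor:coh}
\textup{(i)} The modules $R$ and $dD^2$ have projective dimension at most $2$.

\textup{(ii)} Let $\theta=\sum\theta_\sigma[Y_\sigma]\in H_4(\pi)$, and let $G=\pi_\sigma$ with $\theta_\sigma\neq0$. Then $H^2(G;R)=H^1(G;R^3)=0$, and evaluation on $\theta$ is an injection $(R^4)^G\to\bZ$.
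\end{corollary}

\begin{proof}
If $|\rho|\geq q$, then $H^q(E_\rho)=0$ unless $\rho$ is a maximal clique with $q$ vertices, in which case it is $\bZ$. Hence $R^q$ has projective dimension at most $q$. The sequences $0\to R^q\to D^q/dD^{q-1}\to dD^q\to0$ and downward induction give the same bound for $dD^q$. This proves (i).

The stabilizers of $G$ on $\pi/\pi_\rho$ have the form $\pi_\nu$ with $\nu\subseteq\rho\cap\sigma$. For an abelian group $H$, the group $H^i(G;\bZ[G/\pi_\nu]\otimes H)=H_{4-i}(\pi_\nu;H)$ vanishes when $i<4-|\nu|$. For $q\leq4$, every non-zero quotient of $R^q$ has $|\rho\cap\sigma|<q$, except for the quotient $\bZ[\pi/G]$ of $R^4$ which occurs when $\sigma$ is maximal. This gives the two vanishing statements. It also shows that $(R^4)^G=0$ unless $\sigma$ is maximal, when it injects into $\bZ[\pi/G]^G=\bZ$. Finally, a class in $(R^4)^G$ restricts to zero on every other $4$-clique $\sigma'$, since $\bZ[\pi/\pi_{\sigma'}]^G=0$.
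\end{proof}

Put $J_0=D^2/dD^1$. For a clique $\rho$ with $|\rho|\leq2$, put
$$T_\rho=\coker\Big(\bigoplus\nolimits_{s\notin\rho}H^2(E_{\rho\cup s})\to H^2(E_\rho)\Big)\otimes\bZ/2 .$$

\begin{proposition}\label{prop:T}
The maps $z_\rho$ induce an isomorphism $\bigoplus T_\rho\cong T(\pi)$. If $z\in R$ and $z\otimes z=y+\tau y$ in $J_0\op J_0$, where $(d\otimes1)y=0$ in $D^3\op J_0$, then $z=0$ in $T(\pi)$.
\end{proposition}

\begin{proof}
The map is well defined because $z_\rho(c)=x_sz_{\rho\cup s}(c)$ for $c\in E_{\rho\cup s}$. It is onto by \eqref{eq:one}. Modulo the elements $y+\tau y$ with $y\in R\op R$, the square $z\otimes z$ is additive in $z$ and depends only on the class of $z$ in $T(\pi)$. So for both assertions it suffices to assume that $\sum z_\rho(c_\rho)\otimes z_\rho(c_\rho)=y+\tau y$, with $y$ as in the statement, and to show that each cocycle $c_\rho$ is zero in $T_\rho$.

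The equation implies that also $(1\otimes d)y=0$. After lifting $y$ to $C^{2,2}$ we have
\begin{equation}\label{eq:zig}
(d\otimes1)y\in(1\otimes d)C^{3,1},\qquad(1\otimes d)y\in(d\otimes1)C^{1,3},
\end{equation}
and the same holds in each summand $E_{\rho,\kappa}$. Extend a given homomorphism $T_\rho\to\bZ/2$ from the cocycles to a map $\ell\colon E^2_\rho\to\bZ/2$. Then $\chi(x)=(\ell\otimes\ell)(x_{\rho,\emptyset})$ is well defined on $J_0\op J_0$.

Suppose that $s\in\kappa$. Since $\ell$ kills the cocycles of $E^2_{\rho\cup s}$, \eqref{eq:summand} gives a map $\ell_s=\ell+b\circ d$ which vanishes on all of $E^2_{\rho\cup s}$. By \eqref{eq:zig},
$$(\ell\otimes\ell)(y_{\rho,\kappa})=(\ell_s\otimes\ell_s)(y_{\rho,\kappa})=0.$$
Now \eqref{eq:tau} gives $\chi(\tau y)=\chi(y)$, and so $\ell(c_\rho)=\chi(y+\tau y)=0$.
\end{proof}

The map $T(\pi)\to H^2(\pi;\bZ/2)$ kills $T_\rho$ for $|\rho|\leq1$, and is injective on the sum of the others. This gives the formulas in the Introduction. Since each $H^2(E_\rho)$ is free abelian, downward induction on $|\rho|$ also shows that $T(\pi)=0$ only if $R=0$.

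\section{Null elements of Whitehead's functor}\label{sec:gamma}

Let $\gamma\colon U\to\Gamma U$ be the universal quadratic map. Define $[\ ]\colon U\otimes U\to\Gamma U$ by $[a\otimes b]=\gamma(a+b)-\gamma(a)-\gamma(b)$. We only use $\bZ$-torsion-free modules, for which $\gamma(a)\mapsto a\otimes a$ embeds $\Gamma U$ in $U\otimes U$ with cokernel $\wedge^2U$. A short exact sequence $0\to U'\to U\to U''\to0$ of such modules gives the standard exact sequences
\begin{gather}
0\to U'\otimes U''\to\Gamma U/\Gamma U'\to\Gamma U''\to0,\label{eq:G1}\\
0\to\Gamma U'\to\Gamma U\to U\otimes U''\to\wedge^2U''\to0.\label{eq:G2}
\end{gather}
If $F$ is a free module, then so are $\Gamma F$ and $\wedge^2F$, since $\pi$ is torsion-free. Moreover $(\Gamma F)_\pi$ is the group of $\tau$-invariant elements of $F\op F$.

\begin{definition}
Suppose that $U$ is given with a homomorphism to a free module $F$. An element of $U\op U$ or $(\Gamma U)_\pi$ is \emph{null} if its image in $F\op F$ is zero.
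\end{definition}

\begin{lemma}\label{lem:syz}
Let $0\to\Omega\to F_1\to F_0\to\bZ\to0$ be exact with $F_0,F_1$ free, and let $I\subset F_0$ be the image of $F_1$.
\begin{enumerate}[\rm(i)]
\item The only null element of $(\Gamma I)_\pi$ is zero.
\item The map $[\ ]$ is an isomorphism from the null elements of $\Omega\op\Omega$ to those of $(\Gamma\Omega)_\pi$.
\item $H_1(\pi;\Gamma\Omega)\cong H_5(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:G2}, $\Gamma F_0/\Gamma I\cong F_0$. So $\Gamma I$ is a direct summand of $\Gamma F_0$, which proves (i). It follows that $I\otimes I\to\wedge^2I$ is an isomorphism on $H_i(\pi;-)$ for $i\geq2$. Now $[\ ]$ extends to a map from the exact sequence
$$0\to\Omega\otimes\Omega\to F_1\otimes F_1\to(F_1\otimes I)\oplus(I\otimes F_1)\to I\otimes I\to0$$
to the sequence \eqref{eq:G2} for $\Omega\subset F_1$, ending with the projection $I\otimes I\to\wedge^2I$. The middle terms of both sequences are free. So the two groups in (ii) are $H_2(\pi;I\otimes I)$ and $H_2(\pi;\wedge^2I)$, and $H_1(\pi;\Gamma\Omega)\cong H_3(\pi;I\otimes I)\cong H_5(\pi)$.
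\end{proof}

The next result is the main algebraic step.

\begin{proposition}\label{prop:null}
For the submodule $U=dD^2$ of $D^3$, every null element of $(\Gamma U)_\pi$ is $[y]$ for some null $y\in U\op U$.
\end{proposition}

\begin{proof}
Let $Z=\ker(d\otimes d\colon C^{2,2}\to C^{3,3})$. By \eqref{eq:G1} for $D^2\to U$, the assertion is equivalent to:
\begin{itemize}
\item[$(*)$] every $\tau$-invariant $x\in Z$ has the form $y+\tau y$ with $y\in Z$, modulo squares $z\otimes z$ of cocycles.
\end{itemize}
By \eqref{eq:one}, only the squares of the cocycles $z_\rho(c)$ are needed, and these lie in the summands $E_{\rho,\emptyset}$. The assertion is trivial for $\bZ^2$, and it holds for $\bZ^3$ and $\bZ^4$ by parts (i) and (ii) of Lemma \ref{lem:syz}.

In general, we may assume that $x\in C_1$, since $g\neq g^{-1}$ for $g\neq1$. Choose a non-zero component $v=x_{\rho,\kappa}$ with $|\kappa|$ maximal. Put $\epsilon=(-1)^{|\kappa|}$ and $Z'=Z\cap E_{\rho,\kappa}$. From now on $\tau$ denotes the interchange on $E\otimes E$, so that $v=\epsilon\tau v$. Call $v$ \emph{good} if $v=y+\epsilon\tau y$ with $y\in Z'$, modulo squares of cocycles when $\kappa=\emptyset$. By \eqref{eq:tau} and induction, it suffices to prove that $v$ is good.

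\smallskip\noindent\emph{Case 1: $|\kappa|\leq1$.}
By \eqref{eq:summand}, $E^2_\rho$ has a basis containing bases of $\ker d$ and of $E^2_{\rho\cup\kappa}$. Then $Z'$ is spanned by a $\tau$-invariant set of tensor products of basis elements, and $v$ is good.

\smallskip\noindent\emph{Case 2: $\kappa$ contains non-adjacent vertices $s,t$.}
Then $E_{\rho,\kappa}$ is the direct sum of two subcomplexes interchanged by $\tau$, according as $s\in\alpha$ or $s\in\beta$. So $v$ is good.

\smallskip\noindent\emph{Case 3: $\kappa$ is a clique, $|\kappa|\geq2$ and $\rho\neq\emptyset$.}
Then $\rho$ is a vertex, $\kappa=\{s,t\}$, and $v=n(e_{\rho\cup s}\otimes e_{\rho\cup t}+e_{\rho\cup t}\otimes e_{\rho\cup s})$. The coefficient of $e_{\rho\cup\kappa}\otimes e_{\rho\cup\kappa}$ in $(d\otimes d)v$ is $\pm2n$. So this case does not occur.

\smallskip
In the remaining cases $\rho=\emptyset$, and $\kappa$ is a clique with $2$, $3$ or $4$ vertices. Discarding the terms with $\alpha\cup\beta\not\subseteq\kappa$ maps $C_1$ to the corresponding complex for $\pi_\kappa$, where $(*)$ is known. Hence the restriction $v|_\kappa$ is good for $\pi_\kappa$.

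Let $W=(d\otimes d)E^{2,2}_{\emptyset,\kappa}$ and $U_s=dE^2_s$. We have $v=y+\epsilon\tau y$ for some $y\in E^{2,2}_{\emptyset,\kappa}$. Indeed, $\tau$ permutes the basis freely, except for $e_\kappa\otimes e_\kappa$ when $|\kappa|=2$, and its coefficient is even because $v|_\kappa$ is good. The element $m=(d\otimes d)y$ satisfies $m=-\epsilon\tau m$. It suffices to show that
\begin{equation}\label{eq:m}
m\in(1-\epsilon\tau)W,
\end{equation}
for we can then move $y$ into $Z'$ by subtracting an element $y'-\epsilon\tau y'$.

\smallskip\noindent\emph{Case 4: $\kappa=\{s,t\}$.}
Here
$$W=de_\kappa\otimes dE^2+dE^2\otimes de_\kappa+U_s\otimes U_t+U_t\otimes U_s.$$
The union of the stars of $s$ and $t$ is contractible, since $\Delta$ is a flag complex. Up to a shift, $E_s+E_t$ is the cochain complex of this union relative to its part disjoint from $\kappa$. So $H^3(E_s+E_t)$ is a first cohomology group, and $U_s+U_t$ is a direct summand of $E^3$. So are $U_s$ and $U_t$, and $de_\kappa\in U_s\cap U_t$ is zero or primitive. Therefore $dE^2$ has a basis containing bases of $\la de_\kappa\ra$, $U_s$ and $U_t$. Then $W$ has a basis permuted by $\tau$, and \eqref{eq:m} follows because $m$ is antisymmetric.

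\smallskip\noindent\emph{Case 5: $|\kappa|=3$.}
For $s\in\kappa$ put $p_s=\pm de_{\kappa\setminus s}$, with the sign for which $e_\kappa$ has coefficient $1$. Then
$$W=\sum\nolimits_{s\in\kappa}(p_s\otimes U_s+U_s\otimes p_s),\qquad p_t\in U_s\text{ for }t\neq s.$$
The elements $p_s-e_\kappa$ have disjoint supports and coefficients $\pm1$. So the distinct elements among the $p_s$ are a basis of a direct summand $P$ of $E^3$. Work modulo $(1+\tau)W$. We may assume that $m\in\sum p_s\otimes U_s$. Since $m$ is symmetric, it then lies in $P\otimes P$. We may therefore assume that $m=\sum c_s\,p_s\otimes p_s$, summed over the distinct $p_s$.

If $p_s\notin U_s$, choose a homomorphism $f\colon E^3\to\bZ$ which kills $U_s$ but not $p_s$. Then $f\otimes f$ kills $W$, so $c_s=0$. If $p_s\in U_s$, then $p_s=e_\kappa$ and $e_\kappa\otimes e_\kappa\in W$. So it remains to see that the coefficient of $e_\kappa\otimes e_\kappa$ in $m$ is even. This holds because $v|_\kappa$ is good: $y|_\kappa$ is the sum of an element killed by $d\otimes d$ and a symmetric element, and the latter has the form $y'+\tau y'$.

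\smallskip\noindent\emph{Case 6: $|\kappa|=4$.}
We argue directly. The group $E^{2,2}_{\emptyset,\kappa}$ has basis $e_\alpha\otimes e_{\kappa\setminus\alpha}$, where $\alpha$ runs over the edges of $\kappa$. So $v=v|_\kappa$. For $\pi_\kappa$, the equations defining $Z'$ equate, up to sign, the coefficients of any two edges with a common vertex. Their solutions therefore form a cyclic group. Since $v|_\kappa$ is good and non-zero, $v=2y$ with $y=\tau y$. Then $y\in Z'$, so $v$ is good.
\end{proof}

\section{The second homotopy module}\label{sec:pi2}

Choose a finite $4$-complex $X\simeq M$. By Whitehead's stable uniqueness theorem for $2$-complexes, we may assume that its $2$-skeleton $K$ is the wedge of $Y^{(2)}$ with $m$ copies of $S^2$. Let $c\colon X\to Y$ be a cellular map extending the collapse of these spheres. Write $\theta=\theta_M=\sum\theta_\sigma[Y_\sigma]$, and put
$$A=\pi_2(M)\cong H^2(X;\La),\qquad J=H^2(K;\La)=J_0\oplus\La^m .$$
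Since $H^3(X;\La)=0$ and $H^4(X;\La)=\bZ$, there are exact sequences
$$0\to A\xrightarrow{\,j\,}J\xrightarrow{\,p\,}\Omega\to0,\qquad 0\to\Omega\to C^3(X;\La)\to C^4(X;\La)\to\bZ\to0 .$$
By Poincar\'e duality their splice represents $k=k_M$, up to sign.

The map $J\to F_J:=D^3\oplus\La^m$ is evaluation on generators of $\pi_2(K)=J^*$. Its kernel is $R$, and every map from $J$ to a free module factors through it. We use it to define null elements for $A$, $J$, $\bar A=A/R$ and $\bar J=J/R$. Corollary \ref{cor:coh} gives $H_3(\pi;J)=H_3(\pi;\bar J)=0$. Hence we have an exact sequence
\begin{equation}\label{eq:les}
H_6(\pi)\xrightarrow{k\cap}H_3(\pi;A)\to0\to H_5(\pi)\xrightarrow{k\cap}H_2(\pi;A)\xrightarrow{\,j\,}H_2(\pi;J),
\end{equation}
and the same sequence for $\bar A$ and $\bar J$.

For any module $U$ we have $H^2(K;U)=J\op U$, and the subgroup $H^2(\pi;U)$ is the kernel of $J\op U\to F_J\op U$. For $y$ in this subgroup,
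\begin{equation}\label{eq:crit}
(p\otimes1)y=0\iff y\text{ comes from }A\op U\iff y\cap\theta=0\text{ in }H_2(\pi;U).
\end{equation}
The second equivalence follows from Poincar\'e duality and the exact sequence $A\op U\to H_2(X;U)\to H_2(\pi;U)$.

\begin{lemma}\label{lem:tori}
Let $G=\pi_\sigma$, where $\theta_\sigma\neq0$. Then $p_*\colon H^2(G;\bar J)\to H^2(G;\Omega)$ is injective, and $H^2(G;\bar A)=H^2(G;A)=0$.
\end{lemma}

\begin{proof}
Free modules have no $G$-cohomology in degrees $\leq3$. So we have a map
$$H^2(G;\bar J)=H^2(G;dD^2)\cong H^1(G;D^3/dD^2)\to H^1(G;dD^3)\cong(R^4)^G,$$
which is injective because $H^1(G;R^3)=0$. The same construction for $C^*(X;\La)$ gives $H^2(G;\Omega)\cong\bZ$. By naturality under $c^*$, the map $p_*$ corresponds to evaluation on $\theta$, which is injective by Corollary \ref{cor:coh}. The other assertions follow since $H^1(G;\Omega)=0$ and $H^2(G;R)=0$.
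\end{proof}

\begin{lemma}\label{lem:lift}
If $x\in(\Gamma A)_\pi$ is null, there is a null $w\in A\op A$ such that $x-[w]$ maps to zero in $(\Gamma\bar J)_\pi$.
\end{lemma}

\begin{proof}
We have $\bar J=dD^2\oplus\La^m$, and the free summand contributes no null elements. By Proposition \ref{prop:null}, the image of $x$ is $[y]$ with $y\in\bar J\op\bar J$ null. Since $pj=0$, Lemma \ref{lem:syz}(ii) shows that $(p\otimes p)y=0$.

A lift $\tilde y\in J\op\bar J$ of $y$ lies in $H^2(\pi;\bar J)$. By \eqref{eq:crit}, $p_*\tilde y\cap\theta=0$ in $H_2(\pi;\Omega)=H_4(\pi)$. The coefficient of $[Y_\sigma]$ in this class is $\theta_\sigma$ times the restriction of $p_*\tilde y$ to $H^2(\pi_\sigma;\Omega)=\bZ$. By Lemma \ref{lem:tori}, $\tilde y$ vanishes on each $\pi_\sigma$ with $\theta_\sigma\neq0$. Hence $\tilde y\cap\theta=0$, and $(p\otimes1)y=0$.

It follows that $\tau y$ comes from an element of $J\op\bar A$. This element lies in $H^2(\pi;\bar A)$, and its cap product with $\theta$ is zero by Lemma \ref{lem:tori}. By \eqref{eq:crit} it comes from $A\op\bar A$. Let $w$ be a lift to $A\op A$.
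\end{proof}

Define $\delta\colon H_6(\pi)\to(\Gamma A)_\pi$ by $\delta(\eta)=[\la k\cup k,\eta\ra]$. Since $k$ has odd degree, $2\delta=0$. This map is an analogue of the torsion in exterior squares of relation modules studied by Gupta, Kuz'min and St\"ohr (see \cite{St}).

\begin{lemma}\label{lem:kernel}
The kernel of $(\Gamma A)_\pi\to(\Gamma\bar J)_\pi$ consists of elements $\delta(\eta)+\gamma(z)+[w]$, with $\eta\in H_6(\pi)$, $z\in R$ and $w\in R\op A$.
\end{lemma}

\begin{proof}
The map $\gamma(a)\mapsto a\otimes p(a)$ takes the sequence \eqref{eq:G1} for $\bar A\subset\bar J$ to
$$0\to\bar A\otimes\Omega\to\bar J\otimes\Omega\to\Omega\otimes\Omega\to0.$$
So the boundary map $H_1(\pi;\Gamma\Omega)\to\bar A\op\Omega$ factors through $H_1(\pi;\Omega\otimes\Omega)$. The first factor is injective, since its composite with $[\ ]$ is multiplication by $2$ on the torsion-free group $H_5(\pi)$. The second is injective, since $H_1(\pi;\bar J\otimes\Omega)=H_3(\pi;\bar J)=0$.

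Therefore $H_1(\pi;\bar A\otimes\Omega)=H_3(\pi;\bar A)$ maps onto $H_1(\pi;\Gamma\bar J/\Gamma\bar A)$, and so onto the kernel of $(\Gamma\bar A)_\pi\to(\Gamma\bar J)_\pi$. The resulting map is $u\mapsto\pm[\la k,u\ra]$, and $u=k\cap\eta$ for some $\eta$ by \eqref{eq:les}. Finally, the kernel of $(\Gamma A)_\pi\to(\Gamma\bar A)_\pi$ is generated by $\gamma(R)$ and $[R\op A]$, and $\gamma$ is additive on $R$ modulo $[R\op R]$.
\end{proof}

\section{The fundamental class in the $2$-type}\label{sec:type}

Let $M\to B$ be the $3$-connected map to the Postnikov $2$-type. We also write $[M]$ for the image of the fundamental class in $H_4(B)$.

\begin{theorem}[Hambleton--Kreck \cite{HK}, Baues--Bleile {\cite[\S3]{BB}}]\label{thm:BB}
Two oriented Poincar\'e $4$-complexes with $3$-connected maps to $B$ are homotopy equivalent over $B$ if and only if their fundamental classes agree in $H_4(B)$.
\end{theorem}

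In the spectral sequence of $\widetilde B\to B\to Y$, the non-zero rows up to degree $4$ have coefficients $\bZ$, $A$ and $\Gamma A$. The first differential on the bottom row is $k\cap$. By \eqref{eq:les}, no differential hits $(\Gamma A)_\pi$, so this group is a subgroup of $H_4(B)$.

The complex $M_z$ has the same chain complex and $2$-type as $M$, and $[M_z]=[M]+\gamma(z)$. Cap product with $\gamma(z)$ is zero on cohomology with coefficients in $\La$, because $z$ lies in the radical. So $M_z$ is a Poincar\'e complex, and the identity is an isometry $Q(M)\to Q(M_z)$.

An isometry $Q(M)\to Q(N)$ gives a $3$-connected map $N\to B$. Assume that $\theta_M=\theta_N$, and put $x=[N]-[M]\in H_4(B)$.

We will use the class $\iota\in H^2(B;J)=H^2(X;J)$ which is Poincar\'e dual to the identity map in $\Hom_\La(J,J)=H_2(K;J)$. For every module $U$ and $\xi\in H^2(B;U)$ it satisfies
\begin{equation}\label{eq:iota}
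\la\iota\cup\xi,[M]\ra=\xi|_K\in J\op U .
\end{equation}
In particular, $\iota$ restricts to $j$ on $\pi_2(B)$.

\begin{lemma}\label{lem:diff}
The class $x$ is a null element of $(\Gamma A)_\pi$.
\end{lemma}

\begin{proof}
Define $u\colon A\to A$ by $u(\xi\cap[M])=\xi\cap x$ for $\xi\in H^2(B;\La)$. The two intersection forms agree, so $u(A)\subseteq R$. The two embeddings of $R$ agree, so $u(R)=0$. Hence $u^2=0$.

The group $H_2(\pi;U)$ is the quotient of $\Hom_\La(J,U)=H_2(K;U)$ by the maps which factor through a free module. In particular $H_2(\pi;J)$ is a ring. We claim that it has no non-zero nilpotent elements. The module $J_0$ is a sum of modules induced from the corresponding modules $J_i$ for the groups $G_i$ of those components of the graph which contain an edge. As $G_i$ has one end, its complex $D^0\to D^1\to D^2$ is a resolution of $J_i$, and $H_2(G_i;J_i)=\bZ$. By Shapiro's lemma, $H_2(\pi;J)$ is a product of copies of the ring $\bZ$, generated by the projections onto these summands.

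Since $x$ maps to zero in $H_4(\pi)$, it has a leading term in $H_2(\pi;A)/(k\cap H_5(\pi))$. Represent this by $f\colon J\to A$. Represent $\iota\cap x\in H_2(B;J)$ by $e\colon J\to J$. Then $e=jf$ in $H_2(\pi;J)$. Evaluating $\la\iota\cup\xi,x\ra$ in two ways gives $ej=ju$. So $e^3=e^2jf=ju^2f=0$ in $H_2(\pi;J)$, and hence $jf=0$ there. By \eqref{eq:les} the leading term vanishes, and $x\in(\Gamma A)_\pi$.

For $\xi,\xi'\in H^2(B;\La)$ we have $\la\xi'\cup\xi,x\ra=0$, since $\xi\cap x$ lies in the radical. Each coordinate of $A\to F_J$ is evaluation of such a class. So $x$ is null.
\end{proof}

We now construct self-maps of $B$. For a module $U$, let $K_\pi(U)=\widetilde Y\times_\pi K(U,2)$. This is a bundle over $Y$ with a zero section, and it classifies $H^2(-;U)$. Its spectral sequence gives an exact sequence
\begin{equation}\label{eq:K}
H_3(\pi;U)\to(\Gamma U)_\pi\to H_4(K_\pi(U),Y)\to H_2(\pi;U).
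\end{equation}

Let $F$ be free, and put $B_F=B\times_YK_\pi(F)$, so that $\pi_2(B_F)=A\oplus F$. For a $4$-manifold $M'$, a map $f\colon M'\to B$ and a class $\xi\in H^2(M';F)$, we have
\begin{equation}\label{eq:BF}
(f,\xi)_*[M']=f_*[M']+[f_*(\xi\cap[M'])]+\la\xi\cup\xi,[M']\ra\quad\text{in }H_4(B_F).
\end{equation}
Here $H_2(B;F)=A\op F$, and the last term lies in $(\Gamma F)_\pi$. Indeed, by the spectral sequence of $B_F\to B$, a class in $H_4(B_F)$ is determined by its images in $H_4(B)$, $H_2(B;F)$ and $H_4(K_\pi(F),Y)=(\Gamma F)_\pi$. These images agree for the two sides.

Let $w=\sum_{i=1}^na_i\otimes b_i\in A\op A$, with a chosen expression as a sum. Let $F=\La^n$, let $\xi\in H^2(B;F)$ have the Poincar\'e duals of the $a_i$ as coordinates, and let $b\colon F\to A$ send the basis to the $b_i$. Define $g_w\colon B\to B$ as the composite of $(1,\xi)\colon B\to B_F$ with a retraction $B_F\to B$ inducing $(1,b)$ on $\pi_2$. On $\pi_2$ it is $1+b\circ\xi$. By \eqref{eq:BF},
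\begin{equation}\label{eq:gw}
(g_w)_*[M]=[M]+[w]+q(w),
\end{equation}
where $q(w)$ is the image under $b$ of the hermitian matrix $(\lambda_M(a_i,a_j))\in(\Gamma F)_\pi$.

\begin{lemma}\label{lem:gw}
\begin{enumerate}[\rm(i)]
\item If $w$ is null, then $g_w$ is a homotopy equivalence inducing the identity on $R$ and on $\bar A$, and $q(w)$ maps to zero in $(\Gamma\bar J)_\pi$.
\item If all $a_i$ lie in $R$, then $g_w$ induces the identity on $A$, and $q(w)=0$.
\item If $\widetilde M$ is not spin and $z\in R$, then some self-equivalence of $B$, inducing the identity on $R$ and on $\bar A$, takes $[M]$ to $[M]+\gamma(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $b\circ\xi$ always kills $R$. If $w$ is null, the image of $\xi$ in $H^2(X;\bar A)$ comes from $H^2(\pi;\bar A)$, so $b\circ\xi$ has image in $R$. By Lemma \ref{lem:tori}, this class vanishes on each $Y_\sigma$ with $\theta_\sigma\neq0$. The corresponding map $X\to Y\to K_\pi(\bar J)$ therefore takes $[M]$ to zero in $H_4(K_\pi(\bar J),Y)$. This class is the image of $q(w)$, so (i) follows from \eqref{eq:K} and $H_3(\pi;\bar J)=0$.

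Part (ii) is clear. For (iii), choose $a\in A$ with odd self-intersection and put $w=a\otimes z$. Then $[w]+q(w)$ equals $\gamma(z)$ modulo $[R\op A]$, and the difference is removed by (ii).
\end{proof}

\begin{proposition}\label{prop:reduce}
After composing $M\to B$ with a self-equivalence of $B$ which induces the identity on $R$ and on $\bar A$, we have $[N]=[M]+\gamma(z)+\delta(\eta)$ for some $z\in R$ and $\eta\in H_6(\pi)$.
\end{proposition}

\begin{proof}
Take $w$ from Lemmas \ref{lem:diff} and \ref{lem:lift}, and compose with $g_w$. The difference becomes $x-[w]-q(w)$, which maps to zero in $(\Gamma\bar J)_\pi$. Now apply Lemma \ref{lem:kernel} and Lemma \ref{lem:gw}(ii).
\end{proof}

\section{The term from $H_6(\pi)$}\label{sec:six}

So far we have used only that $M$ and $N$ are Poincar\'e complexes. To eliminate $\delta(\eta)$ we use Ranicki's algebraic surgery \cite{R1,R2}. For a finite free chain complex $\cC$, let $Q_*(\cC)$, $Q^*(\cC)$ and $\widehat Q^*(\cC)$ be the quadratic, symmetric and hyperquadratic $Q$-groups. They are defined from $\cC\op\cC$ with the signed interchange, and there is an exact sequence
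$$Q^1(\cC)\to\widehat Q^1(\cC)\xrightarrow{\,\partial\,}Q_0(\cC)\to Q^0(\cC)\to\widehat Q^0(\cC).$$
The groups $\widehat Q^*$ take mapping cones to long exact sequences.

For $a\in Q_0(\cC)$ and $b\in Q_0(\cC^*)$, define a quadratic complex
$$\omega(\cC;a,b)=(\cC\oplus\cC^*,\ a+h_\cC+b),$$
where $h_\cC\in H_0(\cC\op\cC^*)$ is the class of the identity. When it is Poincar\'e, it defines an element of $L_0(\La)=L_4(\La)$. If $a=0$ or $b=0$, it is Poincar\'e, and the projection to $\cC$ or $\cC^*$ gives a null-cobordism.

\begin{lemma}\label{lem:trace}
Let $f\colon\cC\to\cC'$ be a chain map, $a\in Q_0(\cC)$ and $b\in Q_0(\cC'^*)$. If one of $\omega(\cC;a,f^*b)$ and $\omega(\cC';f_*a,b)$ is Poincar\'e, then so is the other, and they are equal in $L_4(\La)$.
\end{lemma}

\begin{proof}
The automorphism $(y,y')\mapsto(y,y'+fy)$ gives an isomorphism
$$\omega\big(\cC\oplus\cC';(1,0)_*a,(f,1)^*b\big)\cong\omega\big(\cC\oplus\cC';(1,f)_*a,(0,1)^*b\big).$$
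The left side differs from $\omega(\cC;a,f^*b)\oplus\omega(\cC';0,b)$ only by a cross term in $H_0(\cC^*\op\cC'^*)$. Regard this term as a chain map $\cC'\to\cC^*$. The corresponding elementary automorphism removes it, because $h_{\cC'}$ is the only term involving $\cC'$. In the same way, the right side is isomorphic to $\omega(\cC;a,0)\oplus\omega(\cC';f_*a,b)$.
\end{proof}

An even hermitian form on a free $\La$-module has a unique quadratic refinement, since $\pi$ is torsion-free.

\begin{lemma}\label{lem:degree}
Let $F$ be free of rank $n$, and let $a\colon F\to A$ be such that $a^*\lambda_M$ is even, with quadratic refinement $\mu$. Suppose that $\lambda_N\neq0$, and that $[N]=[M]+[a_*\phi]$ for some $\phi\in F\op F$. Then there is a degree one map $M(n)\to N$ whose kernel form is $\omega(F;-\phi,\mu)$.
\end{lemma}

\begin{proof}
Write $\phi=\sum e_i\otimes f_i$, where the $e_i$ are a basis. Map $M(n)$ to $B$ by sending the two spheres of the $i$-th new summand to $a(e_i)$ and $a(f_i)$. Its fundamental class goes to $[N]$. The obstruction to compressing this map into $N$ is the image of that class in $H^4(M(n);\pi_4(B,N))\cong H_4(B,N)$, so it vanishes. The resulting map has degree one, since $\lambda_N\neq0$ implies that $[N]$ has infinite order in $H_4(B)$.

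We have $\pi_2(M(n))=A\oplus F\oplus F^*$. View $\phi$ as a map $F^*\to F$. The kernel consists of the elements $(-a(y),\,y-\phi\xi,\,\xi)$, and its quadratic form is $\mu(y)+\xi(y)-\xi(\phi\xi)$.
\end{proof}

\begin{proposition}\label{prop:six}
If $M$ and $N$ are manifolds and $[N]=[M]+\gamma(z)+\delta(\eta)$, then $\eta\in2H_6(\pi)$. Hence $\delta(\eta)=0$.
\end{proposition}

\begin{proof}
Connected sum of both manifolds with $\CP^2$ does not change $\eta$. By Lemma \ref{lem:gw}(iii), we may therefore assume that $\widetilde M$ is not spin and that $z=0$. Suppose that some $[Y_\sigma]$ has odd coefficient in $\eta$, and put $G=\pi_\sigma\cong\bZ^6$. Let
$$t\colon L_4(\La)\to L_4(\bZ[G])\to L_4(\bZ[2G])$$
be the map induced by the retraction, followed by the transfer to the subgroup $2G$. Note that the transfer $H_i(G;\bZ/2)\to H_i(2G;\bZ/2)$ is zero for $i<6$, and an isomorphism for $i=6$.

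\smallskip\noindent\emph{Step 1: a form $V$ with $t(V)=0$.}
Choose $f\colon Y^{(2)}\to M$ inducing the identity on $\pi$. After changing it on $2$-cells by an odd sphere, we have $f^*w_2(M)=0$. Put $F=C_3(\widetilde Y)$. The cocycle $a=f_*\circ\partial\colon F\to A$ represents $k$. So $\delta(\eta)=[a_*\phi]$, where $\phi$ is the $(3,3)$ component of the diagonal of $\eta$.

The image of $a$ is zero in $H_2(M;\bZ)$, since the integral cellular differential of $Y$ vanishes. So Lemma \ref{lem:degree} gives a degree one map $M(n)\to N$ whose kernel form $V=\omega(F;-\phi,\mu)$ becomes hyperbolic over $\bZ$. This map preserves $w_2$ and the signature. The normal bundle of $M(n)$ then differs from the pull-back of that of $N$ by a bundle pulled back from $S^4$. So the map is a normal map, with surgery obstruction $V$.

The obstruction of a normal map of closed oriented $4$-manifolds with equal signatures is the assembly of a class in $H_2(\pi;\bZ/2)$, namely the image of the dual of its Kervaire class \cite{KT,D}. Applying this to the covering determined by $2G$ gives $t(V)=0$.

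\smallskip\noindent\emph{Step 2: the class of $V$ does not depend on $M$.}
Let $\cE$ be the complex $C_*(\widetilde Y)$ with $C_i$ in degree $i-3$, and let $\cE_+$ be its quotient by the terms of negative degree. Let $\cK$ be the complex $D^0\to D^1\to D^2$ with $D^i$ in degree $2-i$. Then $\cE^*$ is the mapping cone of $d\colon\cK\to\cE_+^*$.

For any $\cC$ we have $\widehat Q^*(\cC)=\widehat Q^*(\bZ\otimes_\La\cC)$, since the involution permutes a basis of the augmentation ideal freely. If $\bZ\otimes_\La\cC$ has zero differential, it follows that $\widehat Q^n(\cC)$ is naturally the sum of the groups $\bZ/2\otimes_\La\cC_i$ with $i\equiv n$ mod $2$. Let $\mathbf 1\in\widehat Q^1(\cE^*)$ be the class given by $e_\emptyset\in D^0$.

Push the symmetric structure of $M$ along
$$C_*(\widetilde M)\simeq C^{4-*}(M;\La)\xrightarrow{f^*}C^{4-*}(Y^{(2)};\La)$$
and shift degrees by two. This gives $\Phi\in Q^0(\cK)$, and $d_*\Phi$ is the form $a^*\lambda_M$. For $|\alpha|=i\in\{0,2\}$, the coefficient of $e_\alpha$ in the image of $\Phi$ in $\widehat Q^0(\cK)$ is
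$$\la\xi\cup_{4-2i}\xi,[M]\ra=\la Sq^i\xi,[M]\ra,$$
where $\xi$ is dual to $f_*[Y_\alpha]$. This is $1$ for $i=0$, and $0$ for $i=2$ since $f^*w_2(M)=0$. So the connecting map $\widehat Q^1(\cE^*)\to\widehat Q^0(\cK)$ takes $\mathbf 1$ to the class of $\Phi$.

Thus $\mathbf 1$ is represented by a null-homotopy of $d_*\Phi$ in the hyperquadratic complex of $\cE_+^*$. That complex is the cone of the symmetrization map. The quadratic component of the null-homotopy is a class $b\in Q_0(\cE_+^*)$ which refines $d_*\Phi$ and maps to $\partial\mathbf 1\in Q_0(\cE^*)$. Its image in $Q_0(F^*)$ is $\mu$.

Let $u_\eta\in Q_0(\cE)$ be the image of $-\eta\in H_6(\pi)=H_0(\cE\op\cE)$. Under the maps $F\to\cE_+\leftarrow\cE$, the classes $-\phi$ and $u_\eta$ have the same image. Two applications of Lemma \ref{lem:trace} give
$$V=\omega(\cE;u_\eta,\partial\mathbf 1)\quad\text{in }L_4(\La).$$

\smallskip\noindent\emph{Step 3: $t(V)\neq0$.}
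Let $\cE_G$ be the complex $\cE$ for $G$. It is a resolution of $\bZ$ placed in degree $-3$, and $\cE_G^*\simeq\cE_G$ by Poincar\'e duality. Therefore $Q^1(\cE_G^*)=0$, and
$$Q_0(\cE_G^*)\cong Q_0(\cE_G)=H_6(G\times\bZ/2;\bZ^-)=\bigoplus\nolimits_{i\text{ even}}H_i(G;\bZ/2),$$
where $\bZ^-$ is the sign module. Let $u$ generate the summand $i=6$. The retraction $Y\to Y_\sigma$ takes $u_\eta$ to $u$, and pulls $\mathbf 1$ back to $\mathbf 1$. By Lemma \ref{lem:trace}, the image of $V$ in $L_4(\bZ[G])$ is $\omega(\cE_G;u,\partial\mathbf 1)$.

The transfer to $2G$ takes $u$ to $u$ and kills the other summands. The transfer of $\mathbf 1$ is non-zero: on the quotient complex $D^0$ it is the class of the form $\la1\ra$ with scalars restricted, which is odd. Since $\partial$ is injective, the transfer of $\partial\mathbf 1$ is $u$. Hence $t(V)=\omega(\cE_{2G};u,u)$.

This complex is the product of the symmetric complex of the $6$-torus with the $(-1)$-quadratic form $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $\bZ^2$, placed in degree $-3$. That form has Arf invariant one, and product with a torus is split injective on $L$-groups \cite{Sh,R1}. So $t(V)\neq0$, contradicting Step 1.
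\end{proof}

\section{The homotopy classification}\label{sec:homotopy}

Suppose that $z\in R$ is represented by an embedded sphere. Its normal bundle is trivial. Both $M$ and its Gluck twist $M'$ arise by attaching a $4$-cell to the union of the exterior with a normal disc, so both have $2$-type $B$. The difference $[M']-[M]$ is represented by a map from the non-trivial $S^2$-bundle over $S^2$ to $\CP^\infty$, of degree one on the fibre, followed by $z\colon\CP^\infty\to B$. It is therefore an odd multiple of $\gamma(z)$. Since $2\gamma(z)=[z\otimes z]$, Lemma \ref{lem:gw}(ii) gives $M'\simeq M_z$ by a map inducing the identity on $\pi_2$.

\begin{proof}[The proof of Theorem B]
Part (i) follows from Propositions \ref{prop:reduce} and \ref{prop:six}, Lemma \ref{lem:gw}(iii), and Theorem \ref{thm:BB}.

If $z=z'$ in $T(\pi)$, then $\gamma(z')-\gamma(z)\in[R\op R]$, and Lemma \ref{lem:gw}(ii) gives the equivalence in (ii). Conversely, such an equivalence gives a self-map $g$ of $B$ which is the identity on homotopy groups and satisfies $g_*[M]-[M]=\gamma(z')-\gamma(z)$. By obstruction theory $g$ differs from the identity by a class $v\in H^2(\pi;A)$. So $g^*\iota=\iota+y$, where $y=j_*v\in H^2(\pi;J)\subseteq J\op J$. Lemma \ref{lem:tori} shows that $\la y\cup y,\theta\ra=0$. Evaluating $\iota\cup\iota$ and using \eqref{eq:iota}, we obtain
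$$z'\otimes z'-z\otimes z=y+\tau y .$$
The left side is $(z'-z)\otimes(z'-z)$ modulo $(1+\tau)(R\op R)$. Project to $J_0\op J_0$ and apply Proposition \ref{prop:T}. This proves (ii).

If $R=0$, then every isometry is realized, by (i). If $R\neq0$, choose $z\in R$ which is non-zero in $T(\pi)$. Let $M$ be the boundary of a smooth, oriented $5$-dimensional handlebody $W\simeq Y^{(2)}$. The inclusion of $R$ in $\pi_2(M)$ factors through $H^2(W;\La)\cong H_3(W,M;\La)$. So $z$ is a $\La$-linear combination of the belt spheres of the $2$-handles, and tubing parallel copies represents it by an embedded sphere. Thus $M_z$ is homotopy equivalent to a manifold, and by (ii) the identity isometry is not realized.
\end{proof}

\begin{example}\label{ex}
Let $n\geq2$ and $M=S^1\times(\#_nT^3)$. The graph of $\pi=\bZ\times(\bZ^3*\dots*\bZ^3)$ is the cone on $n$ disjoint triangles, and $T(\pi)=T_0(\pi)=(\bZ/2)^{n-1}$. The centre of $\pi$ acts trivially on $\pi_2(M)$, so $\lambda_M=0$ and $\pi_2(M)=R$. Every $z\in R$ is an embedded sphere, obtained by tubing copies of the separating spheres. The Gluck twists $M_z$ give $2^{n-1}$ smooth \spinp\ manifolds with the same $Q$ and $\theta$. (They are spin by \eqref{eq:w2} below.) \emph{No two of them become homotopy equivalent after stabilization.}

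By Theorem B(ii), it suffices to realize every self-isometry of $Q(M(r))$ by a self-equivalence of the $2$-type which fixes $[M(r)]$. We have $\pi_2(M(r))=R\oplus H$ with $H$ hyperbolic. An isometry of $H$ is realized by \eqref{eq:BF}. A transvection $H\to R$ is induced by some $g_w$ with $w\in H\op R$. Since $H$ is even, $[w]+q(w)\in[R\op A]$, and Lemma \ref{lem:gw}(ii) removes this term. These two kinds of isometries generate the group.

For $z\neq0$ in $T(\pi)$, the manifolds $M_z(r)$ and $M(r)$ remain distinct if we forget the orientations and the identifications of $\pi$. Indeed, every automorphism of $\pi$ taking $\theta$ to $\pm\theta$ is induced by a self-equivalence of $M$. Such a map is composed of a reflection of $S^1$, a shear given by a map $\#_nT^3\to S^1$, and a self-equivalence of $\#_nT^3$ provided by \cite{Sw}. The example is modelled on Hendriks' theorem on rotations about separating spheres in $3$-manifolds \cite{He}.
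\end{example}

\section{Classification up to $s$-cobordism}\label{sec:scob}

We first pass from homotopy equivalences to $s$-cobordisms. For spin manifolds and $r\geq\cd\pi+3$, the next result is due to Hambleton \cite{H}.

\begin{proposition}\label{prop:scob}
If $M$ and $N$ are homotopy equivalent and have the same Kirby--Siebenmann invariant, then $M(r)$ and $N(r)$ are $s$-cobordant for all $r\geq r_0$.
\end{proposition}

\begin{proof}
We use the algebraic surgery sequence of a space $X$,
$$H_5(X;\bL_\bullet)\to L_5(\bZ[\pi_1X])\to\bS_5(X)\to H_4(X;\bL_\bullet)\to L_4(\bZ[\pi_1X]),$$
where $\bL_\bullet$ is the $1$-connective $L$-spectrum \cite{R2}. A homotopy equivalence $f$ to a compact $4$-manifold $X$, relative to the boundary, has an invariant $s(f)\in\bS_5(X)$. It is natural for codimension zero embeddings. Two equivalences with the same invariant are joined by a normal bordism with zero surgery obstruction, and hence by an $h$-cobordism. This uses only $5$-dimensional surgery (see \cite{FQ,KT}).

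By Bartels and L\"uck \cite{BL}, the Whitehead group of $\pi$ vanishes and the periodic assembly map is an isomorphism. Since $Y$ is stably a wedge of spheres indexed by the cliques,
$$L_5(\La)\cong\bigoplus\nolimits_\sigma L_{5-|\sigma|}(\bZ),\qquad\bS_5(Y)\cong\bigoplus\nolimits_{|\sigma|\geq5}L_{5-|\sigma|}(\bZ).$$

Let $f\colon N(r)\to M(r)$ be a homotopy equivalence. We first arrange that $s(f)$ maps to zero in $\bS_5(Y)$. This is automatic if there are no $5$-cliques. Otherwise, note that $L_5(\La)$ is generated by the images of the groups $L_5(\bZ[\pi_\sigma])$. Their elements are represented by automorphisms of the hyperbolic form on $|\sigma|+3\leq r$ hyperbolic planes \cite[\S4]{H}. By Cappell and Shaneson \cite[Theorem 3.1]{CS}, each such element is the obstruction of a normal bordism from the identity of $M(r)$ to a self-equivalence. Compose $f$ with these self-equivalences, using the formula $s(hf)=s(h)+h_*s(f)$ of \cite{R3}.

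Now rename $M(r)$ and $N(r)$ as $M$ and $N$. The class $s(f)$ comes from
$$H_5(Y,M;\bL_\bullet)=H_3(Y,M;\bZ/2)=\bZ/2\otimes_\La\pi_2(M).$$
So it is the image of the generator of $\bS_5(S^2)=\bZ/2$ under some $a\colon S^2\to M$. The Kervaire class of $f$ is dual to $a$. As the signatures agree, the Kirby--Siebenmann invariants differ by the square of this class \cite{KT}. Hence $w_2(a)=0$.

Represent $a$ by a generically immersed sphere, with neighbourhood $X\simeq S^2\vee\bigvee S^1$. The calculation above, for a free group, shows that $\bS_5(S^2)\cong\bS_5(X)\cong H_2(X;\bZ/2)$. Consider the pinch map $X\to X\vee S^4\to X$, given on $S^4$ by the generator of $\pi_4(S^2)$ followed by $a$. Its Kervaire class is dual to $(1+w_2(a))a$, by \cite[Theorem 5.1]{CH} applied in a closed, simply connected manifold containing $X$ in which $a\neq0$ mod $2$. So the pinch map represents the generator of $\bS_5(X)$. Its extension to $M$ by the identity has the same invariant as $f$, and so $N$ is $s$-cobordant to $M$.
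\end{proof}

It remains to remove the twist by stabilization. Let $I\subset\La$ be the augmentation ideal. We use the exact sequence
\begin{equation}\label{eq:sym}
0\to\Sym^2U\xrightarrow{[\ ]}\Gamma U\to U/2U\to0 .
\end{equation}

\begin{proposition}\label{prop:plus}
If $M$ is \spinp, $\theta_M=0$ and $z\in T_0(\pi)$, then $M(r)_z\simeq M(r)$ for $r\geq\min\{b_2(\pi),b_3(\pi)\}$.
\end{proposition}

\begin{proof}
The chain map $c^*$ shows that the class of $p$ in $H_2(\pi;\Omega)=H_4(\pi)$ is $\pm\theta_M=0$. So $p$ factors through $F_J$. Lifting $F_J\to\Omega$ to $J$ and subtracting the resulting map from the identity gives a map $J\to A$ which is the identity on $R$. Let $a_2\colon D^2\to A$ be its composite with $D^2\to J$.

By Proposition \ref{prop:T}, we may represent $z$ by a cocycle $\zeta_2=\sum x_sy_s\in ID^2$. Define $a_1\colon D^1\to A$ by $a_1(e_s)=a_2(y_s)$, and put $\zeta_1=de_\emptyset$. For $i=1,2$ we then have a cocycle $\zeta_i\in ID^i$ with $a_i(\zeta_i)=z$.

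Suppose that $\lambda_M$ is pulled back from an even form by $e\colon A\to F$, with $F$ free. A map $D^i\to F$ which kills $dD^{i-1}$ factors through $d\colon D^i\to D^{i+1}$, since $\widetilde Y$ is acyclic. This applies to $ea_2$. So $e(z)=0$, and it applies to $ea_1$ as well. Hence $a_i^*\lambda_M=d^*(\nu+\nu^*)$ for some $\nu\colon D^{i+1}\to(D^{i+1})^*$.

Put $r=b_{i+1}(\pi)$. The map
$$a=(a_i,d,-\nu d)\colon D^i\to A\oplus D^{i+1}\oplus(D^{i+1})^*=\pi_2(M(r))$$
has totally isotropic image and takes $\zeta_i$ to $z$. By \eqref{eq:sym}, $\gamma(\zeta_i)=[\phi]$ for some $\phi\in D^i\op D^i$. For $w=a_*\phi$, the map $g_w$ is unipotent on $\pi_2$, and $q(w)=0$. By \eqref{eq:gw} it takes $[M(r)]$ to $[M(r)]+\gamma(z)$.
\end{proof}

\begin{proposition}\label{prop:stable}
There is a constant $r$, depending only on $\pi$, with the following property. If $M$ and $N$ are spin and stably homeomorphic, and $N\simeq M_z$, then $M(r)\simeq N(r)$.
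\end{proposition}

\begin{proof}
We may assume that $\pi\neq1$, and that $[N]=[M]+\gamma(z)$ in $H_4(B)$.

\smallskip\noindent\emph{Step 1: the bordism class.}
Choose spin structures for which $M$ and $N$ are bordant over $Y$. Their difference over $B$ then comes from the relative topological spin bordism group $\Omega_5^{Spin}(Y,B)$. The reduced spin bordism groups of $\widetilde B=K(A,2)$ are $A$, $0$ and $\Sym^2A$ in degrees $2$, $3$ and $4$. The last is generated by maps from $S^2\times S^2$. So there is an exact sequence
$$(\Sym^2A)_\pi\to\Omega^{Spin}_5(Y,B)\to H_2(\pi;A).$$
Since $[N]-[M]\in(\Gamma A)_\pi$, the image of our class in $H_2(\pi;A)$ comes from $H_5(\pi)$. We remove it by adding $5$-tori to the bordism. Thus the difference in $\Omega_4^{Spin}(B)$ is given by some $w\in(\Sym^2A)_\pi$, and $[w]=\gamma(z)$.

\smallskip\noindent\emph{Step 2: a representative of bounded rank.}
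Let $F$ be free on $e_0$ and the $e_s$, and put $\zeta=2e_0+\sum x_se_s$. The element $\gamma(\zeta)-\sum x_s\gamma(e_s)$ lies in $\Sym^2F$. Let $\phi\in F\op F$ represent it, so that $[\phi]=\gamma(\zeta)$. By \eqref{eq:sym} we have $z\in2A+IA$, so $z=a(\zeta)$ for some $a\colon F\to A$. Then $w-a_*\phi$ lies in the image of the boundary map $H_1(\pi;A/2A)\to(\Sym^2A)_\pi$.

The classes in $H_1(\pi;A/2A)$ are represented by maps $a'\colon F\to A$ with $a'(\zeta)=0$, and the boundary of $a'$ is $\pm a'_*\phi$. For such $a'$ we have $(a+a')_*\phi=a_*\phi+a'_*\phi$, since the cross term is $a(\zeta)\cdot a'(\zeta)$. So we can choose $a$ with $a(\zeta)=z$ and $a_*\phi=w$.

\smallskip\noindent\emph{Step 3: finitely many forms.}
Extend $\zeta\colon F^*\to\La$ to a resolution $F_2\xrightarrow{\partial}F^*\to\La\to\bZ/2$ by finitely generated free modules. Let $\mathfrak m$ be the image of $F^*$. The complex of groups with involution
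$$F_2\op F_2\to F^*\op F^*\to(F^*\op\mathfrak m)\oplus(\mathfrak m\op F^*)\to\La\to0$$
has finite homology at its last three non-zero terms, because the groups $\Tor_i^\La(\bZ/2,\bZ/2)$ are finite. These three terms have finite Tate cohomology, and hence so does the image of the first map. It follows that the hermitian forms on $F$ which vanish on $\zeta$ fall into finitely many classes, modulo pull-backs of even forms under $\partial^*\colon F\to F_2^*$. Fix a representative of each class.

The form $a^*\lambda_M$ vanishes on $\zeta$. Stabilize both manifolds by the hyperbolic form on $F_2^*\oplus F_2$, and add to $a$ a map $a'=(\partial^*,\nu\partial^*)$ into this summand. For a suitable $\nu$, the form $a^*\lambda_M$ becomes one of our representatives. The element $a_*\phi$ is unchanged, since $a'(\zeta)=0$ and $a'$ has values in a free module.

\smallskip\noindent\emph{Step 4: conclusion.}
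Let $n$ be the rank of $F$. Lemma \ref{lem:degree} gives a degree one map $M(n)\to N$, whose kernel form $V$ belongs to a finite list depending only on $\pi$. By Step 1, $M(n)$ and $N$ are spin bordant over $B$. Their maps to $B$ are $2$-connected, so they are stably homeomorphic over $B$ by Kreck \cite[Corollary 3]{K}. Comparing kernels on $\pi_2$ shows that $V$ is stably hyperbolic.

Since the list is finite, there is an $l$ depending only on $\pi$ such that $M(n+l)\to N$ has hyperbolic kernel $H$. The classes dual to a basis of $H$ lift the map to a $3$-connected map $M(n+l)\to B_H$. The same holds for the collapse $N(n+l)\to N$. By \eqref{eq:BF} the two fundamental classes agree, and Theorem \ref{thm:BB} applies.
\end{proof}

\begin{proof}[The proof of Theorem A]
By Theorem B we have $N\simeq M_z$, with $z=0$ if $\widetilde M$ is not spin. If $\widetilde M$ is spin, the Wu formula and $[M_z]=[M]+\gamma(z)$ give
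\begin{equation}\label{eq:w2}
w_2(M_z)=w_2(M)+\bar z,
\end{equation}
where $\bar z$ is the image of $z$ in $H^2(\pi;\bZ/2)$. The $w_2$-types agree, so $z\in T_0(\pi)$. In case (i) it follows that $M\simeq N$, and Proposition \ref{prop:scob} applies.

In cases (ii) and (iii), Propositions \ref{prop:plus} and \ref{prop:stable} give a homotopy equivalence $N(r)\to M(r)$. Here we take $r_1(\pi)$ to be the larger of $r_0$ and the constant of Proposition \ref{prop:stable}. The proof of Proposition \ref{prop:scob} starts from just such an equivalence, with $r\geq r_0$, and produces the required $s$-cobordism.
\end{proof}

\end{document}
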